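\documentclass[letterpaper]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{intromain}{Theorem \ref{thm:main}}
\newtheorem*{introdkt}{Corollary \ref{cor:dkt}}
\newtheorem*{claim*}{Claim}

\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}

\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\val}{val}
\newcommand{\free}{\mathbb{F}}
\newcommand{\ct}{\partial\iota}
\newcommand{\inv}{^{-1}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}

\begin{document}

\title[Counting Cannon--Thurston fibers]{Counting Cannon--Thurston fibers for hyperbolic free group extensions}
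\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dowdall, Kapovich and Taylor proved that the Cannon--Thurston map of the extension of a free group $\free$ by a purely atoroidal, convex cocompact subgroup of $\Out(\free)$ is at most $2\rank(\free)$--to--one. We give a short proof of their theorem. It consists of a valence count in a finite tree and an equicontinuity statement, and it assumes only the existence of the map and textbook facts about hyperbolic groups. Convex cocompactness plays no role, so the same sharp bound holds for every hyperbolic extension of $\free$.
\end{abstract}

\subjclass[2020]{Primary 20F65, Secondary 20F67, 20E05}

\maketitle

\section{Introduction}

Let $H$ be an infinite hyperbolic normal subgroup of a hyperbolic group $E$. Generalizing the work of Cannon and Thurston on fibered $3$--manifolds \cite{CT}, Mitra \cite{Mit2} showed that the inclusion of $H$ induces a continuous surjection $\ct\colon\partial H\to\partial E$, now known as the \emph{Cannon--Thurston map}. We are concerned with the number of points that this map can identify when $H$ is a free group $\free$ of finite rank.

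A large supply of such pairs comes from $\Out(\free)$. Suppose that $\rank(\free)\ge3$, and for $\Gamma\le\Out(\free)$ let $E_\Gamma$ be the preimage of $\Gamma$ in $\Aut(\free)$. It contains $\free\cong\Inn(\free)$ as a normal subgroup. One calls $\Gamma$ \emph{convex cocompact} if it is finitely generated and its orbit maps to the free factor complex are quasi-isometric embeddings, and \emph{purely atoroidal} if none of its elements of infinite order fixes a nontrivial conjugacy class. Dowdall and Taylor \cite{DT} showed that these two conditions make $E_\Gamma$ hyperbolic. Dowdall, Kapovich and Taylor \cite[Theorem 6.3]{DKT} then proved that the fibers of $\ct\colon\partial\free\to\partial E_\Gamma$ have at most $2\rank(\free)$ points. The case of cyclic $\Gamma$ is due to Kapovich and Lustig \cite{KL}, who also observed that the bound is attained in every rank at least $3$.

We give an elementary proof of this bound, which needs no hypothesis on the quotient group.

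\begin{intromain}
Let $\free$ be a free group of finite rank $N\ge 2$ which is a normal subgroup of a hyperbolic group $E$, and let $\ct\colon\partial\free\to\partial E$ be the Cannon--Thurston map. Then every $y\in\partial E$ satisfies
\[1\le \#(\ct)\inv(y)\le 2N.\]
\end{intromain}

\begin{introdkt}[Dowdall--Kapovich--Taylor]
If $\rank(\free)\ge3$ and $\Gamma\le\Out(\free)$ is purely atoroidal and convex cocompact, then each fiber of $\ct\colon\partial\free\to\partial E_\Gamma$ has at least $1$ and at most $2\rank(\free)$ points.
\end{introdkt}

To prove Theorem~\ref{thm:main}, we follow a geodesic ray $(g_n)$ in $E$ towards $y$ and consider the automorphisms $\Phi_n(w)=g_nwg_n\inv$ of $\free$. An equicontinuity property of this sequence (Proposition~\ref{prop:equicontinuity}) lets us approximate each point of a fiber with more than one point by words $\Phi_n(w)$, where $w$ \emph{does not depend on $n$}. On the other hand, if an automorphism makes all short words long, then the images of a given finite set of words can leave a given ball of the Cayley tree in at most $2N$ places (Proposition~\ref{prop:count}). Comparing the two statements gives the theorem.

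\subsection*{Earlier proofs}
The argument of \cite{DKT} starts from Mitra's description of the fibers by ending laminations \cite{Mit1}. It identifies these with the dual laminations of arational $\mathbb R$--trees, using the boundary of the free factor complex and the flaring of folding paths in Outer space, and then applies the $\mathcal Q$--index theorem of Coulbois and Hilion \cite{CH}. None of these ingredients is used here. The identification of the laminations has other applications in \cite{DKT}, and we do not reprove it.

Ghosh \cite{Gho} used train tracks to bound the fibers in terms of the rank for all hyperbolic free-by-cyclic groups. Recently Bhattacharyya, Halder, Lazarovich and Mj \cite{BHLM} proved, without laminations or index theory, that the fibers are uniformly finite for every hyperbolic normal subgroup of a hyperbolic group, and in several other settings. They use contracting ladders to show that the barycenters of triples from one fiber eventually flow into a ball of controlled radius. The resulting bound is the size of a sphere whose radius depends on the geometry of the extension, so it does not recover the constant $2N$. We have not found that constant in the literature in the generality of Theorem~\ref{thm:main}.

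\subsection*{Sources of the ideas}
The sets $\Sigma_\tau$ of Section~\ref{sec:equicontinuity} are Mosher's quasi-isometric sections \cite{Mos}. They are also the barycenter flows of \cite{MS,BHLM}, and our use of them is close in spirit to \cite{BHLM}. Obtaining quasiconvexity from a Lipschitz retraction is the method of \cite{Mit2}. The proof of Proposition~\ref{prop:count} is a finite version of the valence count by which Gaboriau and Levitt \cite[Theorem III.2]{GL} bound the branching of an $\mathbb R$--tree; see Jiang \cite{Jia} for earlier work on free actions. The strategy of counting boundary points as directions in a tree comes from the work of Gaboriau, Jaeger, Levitt and Lustig \cite{GJLL} on attracting fixed points of a single automorphism. Apart from the existence of $\ct$, everything we need from these sources is proved below.

\section{Background on boundaries and Cannon--Thurston maps}\label{sec:background}

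\begin{convention}\label{conv:main}
Throughout, $\free$ is a free group with basis $X$ of size $N\ge2$, and $\free$ is normal in a hyperbolic group $E$. We write $\abs{w}$ for the length of $w\in\free$ in the basis $X$, and $d$ for the word metric on $E$ given by a finite symmetric generating set $S$.
\end{convention}

\subsection{The free group}
Let $T$ be the Cayley tree of $\free$, with edges joining $w$ to $wx$ for $x\in X$. We view $\free\cup\partial\free$ as the space of finite and infinite reduced words, and call the first $R$ letters of such a word its \emph{$R$--prefix}. A nontrivial $w\in\free$ has a reduced expression $ucu\inv$ with $c$ cyclically reduced, and its positive powers converge to $w^\infty=uccc\cdots$. Thus
\begin{equation}\label{eq:half}
\text{$w$ and $w^\infty$ have the same $R$--prefix whenever $\abs{w}\ge2R$.}
\end{equation}
Every reduced word is a prefix of a cyclically reduced one, so the points $w^\infty$ are dense in $\partial\free$.

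\subsection{The hyperbolic group}
Besides the stability of quasigeodesics, we use the following standard facts; see \cite[Chapters III.H and III.$\Gamma$]{BH} and \cite{KB}.
\begin{enumerate}
\item[(H1)] Let $\gamma_n$ be geodesic segments or rays in $E$ whose endpoints converge to $a,b\in\partial E$. Then $d(1,\gamma_n)$ is bounded if and only if $a\ne b$.
\item[(H2)] If $g_n\to y\in\partial E$ and $g_n\inv\to b\in\partial E$, then $g_n\inv z\to b$ for all $z\in\partial E\setminus\{y\}$.
\item[(H3)] An infinite cyclic subgroup of $E$ has finite index in its centralizer.
\item[(H4)] As $E$ is nonelementary, $\partial E$ is infinite and every $E$--orbit in it is dense.
\end{enumerate}

\subsection{The Cannon--Thurston map}
The map under study is provided by the following result.

\begin{theorem}[Mitra {\cite[Theorem 4.3]{Mit2}}]\label{th:mitra}
The inclusion $\free\to E$ extends to a continuous map $\free\cup\partial\free\to E\cup\partial E$, which restricts to a map $\ct\colon\partial\free\to\partial E$.
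\end{theorem}

For $g\in E$, the automorphism $w\mapsto gwg\inv$ of $\free$ extends to a homeomorphism $p\mapsto g\cdot p$ of $\partial\free$. This defines an action of $E$ on $\partial\free$ in which $\free$ acts by left translations. Since $d(gwg\inv,gw)$ does not depend on $w$, letting $w\to p$ gives
\[\ct(g\cdot p)=g\,\ct(p).\]
The image of $\ct$ is therefore closed and $E$--invariant, so $\ct$ is surjective by (H4).

\section{Prefixes of automorphic images}\label{sec:count}

This section concerns only the free group, and it is the source of the number $2N$. For a vertex $v$ of a finite tree $J$, put $i_J(v)=\val_J(v)-2$, where $\val_J$ denotes valence in $J$. Since $J$ has one more vertex than it has edges,
\begin{equation}\label{eq:euler}
\sum_{v\in J}i_J(v)=-2.
\end{equation}

\begin{proposition}[At most $2N$ prefixes]\label{prop:count}
For every $\ell\ge1$ there is $M\ge\ell$ with the following property. Suppose that $\Phi\in\Aut(\free)$ and $R\ge1$ satisfy
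\[\abs{\Phi(w)}\ge2R\quad\text{whenever}\quad 0<\abs{w}\le M.\]
Then the words $\Phi(w)$ with $0<\abs{w}\le\ell$ have at most $2N$ distinct $R$--prefixes.
\end{proposition}

\begin{proof}
Let $B=\{w\in\free:\abs{w}\le\ell\}$ and $M=3N\cdot\#B$. Let $K$ be the smallest subtree of $T$ containing $\Phi(B)$. It contains $1$, and its leaves lie in $\Phi(B)$. The prefixes in question are vertices of $K$ of length $R$, so it suffices to show that the number $\nu$ of such vertices is at most $2N$. Exactly $\nu$ edges of $K$ leave the subtree spanned by its vertices of length less than $R$. Applying \eqref{eq:euler} to that subtree gives
\begin{equation}\label{eq:exits}
\nu-2=\sum_{v\in K,\ \abs{v}<R}i_K(v).
\end{equation}

For $x\in X$ let $K_x=K\cap\Phi(x)\inv K$. This is a subtree of $K$ containing $1$ and $\Phi(x)\inv$. Let $V_x$ be the set of vertices $v$ of $K_x$ such that $v\in\Phi(B)$ or $i_{K_x}(v)\ne0$. The tree $K_x$ has no more leaves than $K$, and it has fewer vertices of valence at least $3$ than it has leaves. Hence $\#V_x\le3\cdot\#B$.

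Define a graph $\mathcal G$ on the vertex set of $K$ as follows: for each $x\in X$ and $v\in V_x$, join $v$ to $\Phi(x)v$ by an edge, and give this edge the \emph{weight} $i_{K_x}(v)$. Then $\mathcal G$ has at most $M$ edges, and it is a forest because $\Phi(X)$ is a free basis. It has three further properties.
\begin{enumerate}
\item \emph{The weights sum to $-2N$, and the weight of an edge is at most the value of $i_K$ at either endpoint.} The first assertion is \eqref{eq:euler} for the $N$ trees $K_x$. The second holds because both $K_x$ and $\Phi(x)K_x$ are contained in $K$.
\item \emph{The set $\Phi(B)$ lies in the component of $1$.} Indeed, if $x\in X$ and $w,xw\in B$, then $\Phi(w)\in V_x$, so $\Phi(w)$ is joined to $\Phi(xw)$. Now delete the letters of a word in $B$ one at a time from the left.
\item \emph{Each component contains at most one vertex of length less than $R$.} Indeed, distinct vertices $v,v'$ of one component satisfy $v'v\inv=\Phi(w)$ with $0<\abs{w}\le M$, and so $\abs{v}+\abs{v'}\ge\abs{\Phi(w)}\ge2R$.
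\end{enumerate}

By (3) we may choose a set $Z$ of roots, one in each component of $\mathcal G$, which includes every vertex of $K$ of length less than $R$. In particular $1\in Z$. By (2), no other root is a leaf of $K$, so $i_K\ge0$ on $Z\setminus\{1\}$. Sending a vertex outside $Z$ to the first edge of its path to the root is a bijection onto the edges of $\mathcal G$, so (1) gives $\sum_{v\notin Z}i_K(v)\ge-2N$. With \eqref{eq:exits} and \eqref{eq:euler}, we conclude that
\[\nu-2\le\sum_{v\in Z}i_K(v)=-2-\sum_{v\notin Z}i_K(v)\le 2N-2.\qedhere\]
\end{proof}

\section{Equicontinuity at the boundary of $\free$}\label{sec:equicontinuity}

A triple $\tau$ of distinct points of $\partial\free$ spans a tripod in $T$. Its center $\mu(\tau)\in\free$ is the longest word that is a prefix of two of the three points. The function $\mu$ is locally constant, and $\mu(w\cdot\tau)=w\mu(\tau)$ for $w\in\free$. Define
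\[\rho_\tau\colon E\to E,\qquad \rho_\tau(g)=g\,\mu(g\inv\cdot\tau),\]
and let $\Sigma_\tau=\rho_\tau(E)$. The next lemma is a form of Mosher's construction \cite{Mos}.

\begin{lemma}\label{lem:retraction}
There are constants $L,D$, independent of $\tau$, such that $\rho_\tau$ is an $L$--Lipschitz retraction onto $\Sigma_\tau$ and $\Sigma_\tau$ is $D$--quasiconvex in $E$.
\end{lemma}

\begin{proof}
The triples with center $1$ are those with three different first letters, and they form a compact set. As $\mu$ is locally constant, there is $L\ge1$ such that $d(1,s\,\mu(s\inv\cdot\sigma))\le L$ for all $s\in S$ and all triples $\sigma$ with center $1$.

Write $\rho=\rho_\tau$. By the equivariance of $\mu$, the map $\rho$ sends each coset $g\free$ to a single point of that coset. In particular $\rho\circ\rho=\rho$. Now let $g\in E$, $s\in S$ and $h=\rho(g)$. Since $\rho(h)=h$, the triple $\sigma=h\inv\cdot\tau$ has center $1$. Since $\free$ is normal, $gs\free=hs\free$. Therefore
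\[\rho(gs)=\rho(hs)=hs\,\mu(s\inv\cdot\sigma)\]
lies within distance $L$ of $h=\rho(g)$, and $\rho$ is $L$--Lipschitz.

Any $h,h'\in\Sigma_\tau$ are joined in $\Sigma_\tau$ by a chain of $d(h,h')$ steps of size at most $L$, namely the $\rho$--image of a geodesic. A chain $h=h_0,\dots,h_k=h'$ in $\Sigma_\tau$ with the fewest steps of size at most $L$ thus satisfies $\abs{i-j}\le d(h_i,h_j)\le L\abs{i-j}$ for all $i,j$. The stability of quasigeodesics now provides $D$.
\end{proof}

\begin{proposition}[Equicontinuity]\label{prop:equicontinuity}
Let $g_n\in E$ satisfy $g_n\to y\in\partial E$ and $g_n\inv\to b\in\partial E$, and let $\alpha\in\partial\free$ satisfy $\ct(\alpha)\ne b$. Then for each $R\ge1$ there is a neighborhood $U$ of $\alpha$ in $\partial\free$ such that, for every $n$, all points of $g_n\cdot U$ have the same $R$--prefix as $g_n\cdot\alpha$.
\end{proposition}

\begin{proof}
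Suppose not. Each $g_n$ acts continuously, so every neighborhood of $\alpha$ fails for infinitely many $n$. After passing to a subsequence we therefore find $q_n\to\alpha$ in $\partial\free$ with
\[g_n\cdot\alpha\to p,\qquad g_n\cdot q_n\to p',\qquad p\ne p'.\]
As $\ct$ maps onto the infinite set $\partial E$, we may choose $r\in\partial\free\setminus\{p,p'\}$ with $\ct(r)\ne y$. Pass to a further subsequence so that $g_n\inv\cdot r$ converges to some $\beta\in\partial\free$. Equivariance and (H2) give $\ct(\beta)=b$, and hence $\beta\ne\alpha$.

Consider the triples $\tau_n=(\alpha,\,q_n,\,g_n\inv\cdot r)$. Since $g_n\cdot\tau_n\to(p,p',r)$, for large $n$ the entries of $\tau_n$ are distinct and $\mu(g_n\cdot\tau_n)$ equals the fixed element $u=\mu(p,p',r)$. Since $\tau_n\to(\alpha,\alpha,\beta)$, we have $\mu(\tau_n)\to\alpha$ in $\free\cup\partial\free$. Writing $\rho_n=\rho_{\tau_n}$ and using Theorem~\ref{th:mitra}, we obtain
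\[\rho_n(1)=\mu(\tau_n)\to\ct(\alpha)\qquad\text{and}\qquad\rho_n(g_n\inv)=g_n\inv u\to b\]
in $E\cup\partial E$. These limits are distinct. By (H1) and the $D$--quasiconvexity of $\Sigma_{\tau_n}$, there are points $h_n\in\Sigma_{\tau_n}$ with $d(1,h_n)$ bounded. But then
\[d(\rho_n(1),h_n)=d(\rho_n(1),\rho_n(h_n))\le L\,d(1,h_n),\]
so the sequence $\rho_n(1)$ is bounded. This is impossible, as it converges to a point of $\partial E$.
\end{proof}

\section{Multiplicity of the Cannon--Thurston map}\label{sec:fibers}

We now apply Propositions~\ref{prop:count} and~\ref{prop:equicontinuity} along a geodesic ray.

\begin{theorem}\label{thm:main}
Let $\free$ be a free group of finite rank $N\ge 2$ which is a normal subgroup of a hyperbolic group $E$, and let $\ct\colon\partial\free\to\partial E$ be the Cannon--Thurston map. Then every $y\in\partial E$ satisfies
\[1\le \#(\ct)\inv(y)\le 2N.\]
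\end{theorem}

\begin{proof}
We saw in Section~\ref{sec:background} that $\ct$ is surjective. Let $p_1,\dots,p_m$ be distinct points of $(\ct)\inv(y)$ with $m\ge2$. We must show that $m\le2N$. Fix $R\ge1$ so that the $p_i$ have pairwise distinct $R$--prefixes.

Let $(g_n)$ be the vertices of a geodesic ray from $1$ to $y$ in $E$, and define $\Phi_n\in\Aut(\free)$ by $\Phi_n(w)=g_nwg_n\inv$. Pass to a subsequence so that $g_n\inv\to b\in\partial E$ and $g_n\inv\cdot p_i\to\alpha_i\in\partial\free$ for each $i$. The translate of the ray by $g_n\inv$ passes through $1$, and it joins $g_n\inv$ to $g_n\inv y=\ct(g_n\inv\cdot p_i)$. So (H1) gives
\begin{equation}\label{eq:apart}
\ct(\alpha_i)\ne b\qquad\text{for all }i.
\end{equation}

\begin{claim*}
For every nontrivial $w\in\free$ we have $\abs{\Phi_n(w)}\to\infty$.
\end{claim*}

\begin{proof}[Proof of claim]
Otherwise $g_nwg_n\inv$ is constant along a subsequence, which then lies in one left coset of the centralizer of $w$. By (H3), a further subsequence has the form $g_n=gw^{k_n}$ with $g$ fixed. The $g_n$ are distinct, so after passing to one more subsequence and possibly inverting $w$, we may assume that $k_n\to-\infty$. Then $b=\lim w^{-k_n}g\inv=\ct(w^{\infty})$. As $m\ge2$, there is an $i$ with $g\inv\cdot p_i\ne(w\inv)^\infty$. For this $i$,
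\[\alpha_i=\lim_{n\to\infty} w^{-k_n}\cdot(g\inv\cdot p_i)=w^\infty,\]
contrary to \eqref{eq:apart}.
\end{proof}

By \eqref{eq:apart}, Proposition~\ref{prop:equicontinuity} applies to each $\alpha_i$ with our constant $R$. Let $U_i$ be the resulting neighborhood of $\alpha_i$, and choose a nontrivial $w_i\in\free$ with $w_i^\infty\in U_i$. Put $\ell=\max_i\abs{w_i}$ and let $M\ge\ell$ be given by Proposition~\ref{prop:count}. These choices do not depend on $n$. By the claim, we may now fix $n$ so large that $\abs{\Phi_n(w)}\ge2R$ whenever $0<\abs{w}\le M$, and that $g_n\inv\cdot p_i\in U_i$ for all $i$.

The set $g_n\cdot U_i$ contains both $p_i$ and $g_n\cdot w_i^\infty=\Phi_n(w_i)^\infty$, so these two points have the same $R$--prefix. By \eqref{eq:half}, this is also the $R$--prefix of $\Phi_n(w_i)$. Thus $\Phi_n(w_1),\dots,\Phi_n(w_m)$ have $m$ distinct $R$--prefixes, and Proposition~\ref{prop:count} gives $m\le2N$.
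\end{proof}

\begin{corollary}[Dowdall--Kapovich--Taylor {\cite[Theorem 6.3]{DKT}}]\label{cor:dkt}
If $\rank(\free)\ge3$ and $\Gamma\le\Out(\free)$ is purely atoroidal and convex cocompact, then each fiber of $\ct\colon\partial\free\to\partial E_\Gamma$ has at least $1$ and at most $2\rank(\free)$ points.
\end{corollary}

\begin{proof}
The group $E_\Gamma$ is hyperbolic by \cite{DT}, as is needed for the statement to make sense, and $\free$ is normal in it. Apply Theorem~\ref{thm:main} with $E=E_\Gamma$.
\end{proof}

\end{document}
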